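\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Rigidity for the $k$-Hessian Lane--Emden equation]{A Maximum Principle Proof of Optimal Rigidity for the $k$-Hessian Lane--Emden Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the rigidity theorems of Dai, Fu, Gui and Qin for nonnegative admissible $C^2$ solutions of
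\[
\sigma_k(-D^2u)=u^p\quad\text{in }\R^n,\qquad 2\le k<\tfrac n2 .
\]
Below the exponent $p_*=\frac{k(n+2)}{n-2k}$ the only solution is zero, and at $p_*$ every nonzero solution is a Hessian--Sobolev bubble. No condition at infinity is imposed. Both statements follow from one pointwise differential inequality and the maximum principle. The argument is the same in all dimensions, and it uses no integral estimate, potential theory, Pohozaev identity or a priori Hessian bound.
\end{abstract}

\maketitle

\noindent\textit{2020 Mathematics Subject Classification.} 35J60, 35B53, 35B33.

\smallskip
\noindent\textit{Keywords.} $k$-Hessian equation, Liouville theorem, Classification, $P$-function, Maximum principle.

\section{Introduction}

\subsection{Background and formulation of the problem}

This paper concerns the problem
\begin{equation}\label{eq:main}
u\ge0,\qquad -D^2u\in\overline{\Gamma_k},\qquad \sigma_k(-D^2u)=u^p\quad\text{in }\R^n,
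\end{equation}
with $2\le k<\frac n2$ and $0<p\le p_*:=\frac{k(n+2)}{n-2k}$. Here $\sigma_l(A)$ is the $l$-th elementary symmetric function of the eigenvalues of a symmetric matrix $A$, and $\Gamma_k=\{A:\sigma_1(A),\dots,\sigma_k(A)>0\}$.

For $k=1$, the subcritical Liouville theorem is due to Gidas and Spruck \cite{GS}, and the critical classification to Caffarelli, Gidas and Spruck \cite{CGS}. For $k\ge2$, Phuc and Verbitsky \cite{PV} and Ou \cite{Ou} excluded positive solutions when $p\le\frac{nk}{n-2k}$, and Wang and Lei \cite{WL} studied the radial ones. The remaining exponents up to $p_*$ were settled by Dai, Fu, Gui and Qin \cite{DFGQ}.

Their subcritical proof combines a divergence identity with an iteration of weighted integral estimates. Their critical proof is different in each of the ranges $n<4k$, $n=4k$ and $n>4k$. In the last range it adapts the scheme that Zhang \cite{Zhang} introduced for the $p$-Laplacian (see also \cite{WYZ}). It then needs a Pogorelov estimate, Wolff potentials, Hessian measures, Savin's small perturbation theorem, a B\^ocher expansion and a stability estimate for the Pohozaev integral. We show that none of these tools is necessary.

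\subsection{Main results}

We reprove Theorems 1.1 and 1.6 of \cite{DFGQ}. The first is stated so as to include the previously known exponents.

\begin{theorem}\label{thm:sub}
Let $2\le k<\frac n2$ and $0<p<p_*$. The only solution $u\in C^2(\R^n)$ of \eqref{eq:main} is $u\equiv0$.
\end{theorem}

\begin{theorem}\label{thm:crit}
Let $2\le k<\frac n2$ and $p=p_*$. The nonzero solutions $u\in C^2(\R^n)$ of \eqref{eq:main} are exactly the functions
\begin{equation}\label{eq:bubble}
u(x)=\bigl(a_0+b_0|x-x_0|^2\bigr)^{-\frac{n-2k}{2k}},\qquad
\binom nk a_0\Bigl(\frac{n-2k}{k}\,b_0\Bigr)^k=1,
\end{equation}
where $x_0\in\R^n$ and $a_0,b_0>0$.
\end{theorem}

The proof also yields a local $\sup\times\inf$ inequality (Remark \ref{rem:harnack}). The companion results of \cite{DFGQ}, on Hessian-measure solutions and on the exponential equation in dimension $2k$, are not treated here.

\subsection{The difficulties and the key ingredients of the proof}

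A suitable power $w=u^{-\gamma}$ turns bubbles into paraboloids. Let $h(x)$ be the opening of the bubble that agrees with $w$ to first order at $x$. We show that $\cL h\ge0$ for a linear elliptic operator $\cL$. Two difficulties remain: $\cL$ is not uniformly elliptic, and the supremum of $h$ may escape to infinity. We use the following three ingredients.

\medskip
\noindent\textbf{One inequality for all exponents.} An exponent $p\in(k,p_*]$ is critical in a real dimension $d\ge n$. Newton's inequalities remain true when normalized in dimension $d$, and they acquire a definite margin when $d>n$. That margin gives Theorem \ref{thm:sub}.

\medskip
\noindent\textbf{The mollified solution as a barrier.} Where $w$ is large compared with the minimum of its tangent bubble, the degeneracy of $\cL$ is harmless. In the remaining region, $\cL$ applied to a cutoff function cannot be estimated directly. There we add a mollification of $u$. Its negative Hessian stays in a compact subset of $\Gamma_k$, and this absorbs the cutoff error (Lemma \ref{lem:core}).

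\medskip
\noindent\textbf{Connectedness in place of neck analysis.} For $p=p_*$, a point where $h$ is almost maximal is enclosed by a sphere on which $w$ is larger (Proposition \ref{prop:enclose}). So a connected set of such points cannot travel far unless $w$ grows quadratically along it. On the other hand, the maximum principle forbids bounded components of $\{h>c\}$. These two facts force $h$ to attain its supremum.

\medskip
Several ideas are borrowed. The function $h$, the quantity $\cR$ below and its nonnegativity are from \cite{DFGQ} in the case $d=n$. That paper also finds the sign of the linearized operator on $h$ at critical points of $h$, and it contains the arguments of Lemmas \ref{lem:growth} and \ref{lem:stab}. Maximum principles for such $P$-functions are central in \cite{Zhang} and, for the subcritical Laplace equation, in \cite{Lu}. The real dimension is familiar from the Bakry--\'Emery calculus; compare \cite{CFP}. Gaining the trace of the linearized operator from a strict subsolution is standard for Hessian equations \cite{CNS,Guan}. Lemma \ref{lem:select} is Schoen's point selection. Proposition \ref{prop:enclose} uses Hopf's barrier in the manner of Bony \cite{Bony}, with a penalization as in \cite{CIL}. We prove everything that is needed, apart from the facts (G1)--(G4) below, the classical maximum principles and interior smoothness.

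\subsection{Notation}

We write $B_r(x)$ for open balls, $B_r=B_r(0)$, and $T[X,Y]=X\cdot TY$ for a symmetric matrix $T$. The letters $C$ and $c$ denote positive constants that may change from line to line.

Section \ref{sec:P} contains the algebra and the differential inequality. Theorem \ref{thm:sub} is proved in Section \ref{sec:sub}, and Theorem \ref{thm:crit} in Section \ref{sec:crit}.

\section{Newton tensor inequalities and the \texorpdfstring{$P$}{P}-function}\label{sec:P}

\subsection{Newton tensors in a real dimension}

Let $T_{k-1}(A)=\partial\sigma_k(A)/\partial A$. We use the following classical facts; see \cite{Garding,CNS} and \cite[Section 2]{Wang}.
\begin{enumerate}[label=(G\arabic*)]
\item $\Gamma_k$ is an open convex cone, stable under addition of positive semidefinite matrices. On it $\sigma_k^{1/k}$ is concave, and $\tr(T_{k-1}(A)A')>0$ for $A,A'\in\Gamma_k$. On $\overline{\Gamma_k}$ one has $\sigma_l\ge c\,\sigma_k^{l/k}$ for $1\le l\le k$.
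\item Let $e$ be an eigenvector of $A\in\Gamma_k$ with eigenvalue $a$, and let $\mu\in\R^{n-1}$ list the other eigenvalues. Then $\sigma_l(A)=a\sigma_{l-1}(\mu)+\sigma_l(\mu)$, $T_{k-1}(A)e=\sigma_{k-1}(\mu)e$, and $\sigma_l(\mu)>0$ for $l\le k-1$.
\item $\tr T_{k-1}=(n-k+1)\sigma_{k-1}$, $\tr(T_{k-1}A)=k\sigma_k$, and $\tr(T_{k-1}A^2)=\sigma_1\sigma_k-(k+1)\sigma_{k+1}$.
\item For $\mu\in\R^{n-1}$ and $1\le l\le n-2$, one has $\sigma_{l-1}\sigma_{l+1}\le\frac{l(n-1-l)}{(l+1)(n-l)}\sigma_l^2$.
\end{enumerate}

Fix a real number $d\ge n$, and put $N=d/k>2$ and $F=\sigma_k/\binom{d-1}{k-1}$. Consider $A\in\Gamma_k$ with $F(A)=N\lambda$, where $0<\lambda\le1$. Set
\begin{equation}\label{eq:consts}
s=1-\lambda,\qquad K=1+(k-1)\lambda,\qquad \alpha=N-\frac2K,\qquad \beta=\frac{N(k-1)}{NK-1}.
\end{equation}
Thus $N-2\le\alpha\le N$ and $0<\beta<2k$. Let $T=T_{k-1}(A)/\binom{d-1}{k-1}$, which is positive definite. For a unit vector $e$, define
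\begin{align}
t&=T[e,e],\qquad \theta=A[e,e]-1+Ns,\notag\\
\cR(e)&=\tr(TA^2)-\lambda\sigma_1(A)+2Ns\bigl((TA)[e,e]-\lambda\bigr)+N(N-1)s^2t .\label{eq:R}
\end{align}
When $e$ is an eigenvector as in (G2), we also write $q_l=\sigma_l(\mu)/\binom{d-1}{l}$ and $y=q_k/q_{k-1}$. In that case $t=q_{k-1}$. By (G4),
\begin{equation}\label{eq:newton}
q_{l-1}q_{l+1}\le c_l\,q_l^2\quad(1\le l\le k),\qquad c_l=\frac{(n-1-l)(d-l)}{(n-l)(d-1-l)}\le1,
\end{equation}
and $c_l<1$ if $d>n$.

\begin{lemma}\label{lem:alg}
If $e$ is a unit eigenvector of $A$, then
\begin{equation}\label{eq:squares}
\frac{\cR(e)}{N-1}=\frac tN(1+\theta-y)^2+(d-1)\lambda(q_1-y)+(d-k-1)(ty^2-q_{k+1}),
\end{equation}
and the three terms on the right are nonnegative. For every unit vector $e$,
\begin{equation}\label{eq:linear}
\cR(e)\ge0,\qquad t\ge1-\frac\beta N\theta,\qquad \sigma_1(A)-d+Nst\ge-2\beta s\theta .
\end{equation}
\end{lemma}

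\begin{proof}
In an orthonormal eigenbasis $(e_i)$, each of $t$, $\theta$, $\cR(e)$ is the average of its values at the $e_i$, with weights $(e\cdot e_i)^2$. So we may assume that $e$ is an eigenvector.

Put $\tau=t^{1/(k-1)}$. By \eqref{eq:newton}, the ratios $q_l/q_{l-1}$, $1\le l\le k$, are nonincreasing. Hence $q_1\ge\tau\ge y$. Also $q_{k+1}\le ty^2$, so the three terms are nonnegative.

By (G2) and (G3),
\begin{gather}
N\lambda=t\bigl(a+(N-1)y\bigr),\qquad \sigma_1(A)=a+(d-1)q_1,\label{eq:expand}\\
\tr(TA^2)-\lambda\sigma_1(A)=(N-1)\bigl[\lambda\sigma_1(A)-(k+1)aty-(d-k-1)q_{k+1}\bigr].\notag
\end{gather}
Since $d=Nk$, we have
\[
\bigl(a+(N-1)y\bigr)\bigl(a+(d-1)y\bigr)-N(k+1)ay-N(d-k-1)y^2=(a-y)^2 .
\]
The square bracket above therefore equals
\[
\frac tN(a-y)^2+(d-1)\lambda(q_1-y)+(d-k-1)(ty^2-q_{k+1}).
\]
Moreover $N(ta-\lambda)=(N-1)t(a-y)$. Inserting these in \eqref{eq:R} completes the square $(a-y+Ns)^2$ and gives \eqref{eq:squares}.

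Next, \eqref{eq:expand} and $y\le\tau$ give $a\ge N\lambda\tau^{1-k}-(N-1)\tau$. Using $\tau^{1-k}\ge1-(k-1)(\tau-1)$, we get
\[
\theta\ge-(NK-1)(\tau-1).
\]
As $t-1\ge(k-1)(\tau-1)$, the second inequality in \eqref{eq:linear} follows. Finally, $NK-1=d-1-N(k-1)s$, and so
\begin{align*}
\sigma_1(A)-d+Nst&=\theta+(d-1)(q_1-1)+Ns(t-1)\\
&\ge\theta+\bigl(d-1+N(k-1)s\bigr)(\tau-1)\ge-2\beta s\theta .\qedhere
\end{align*}
\end{proof}

\subsection{The \texorpdfstring{$P$}{P}-function and its differential inequality}

Let $u\not\equiv0$ be a $C^2$ solution of \eqref{eq:main}. It is superharmonic, hence positive, and (G1) gives $-D^2u\in\Gamma_k$. The equation is then elliptic along $u$, so $u$ is smooth \cite[Lemma 17.16]{GT}.

For $k<p\le p_*$, we take
\[
d=\frac{2k(p+1)}{p-k},\qquad \gamma=\frac{2}{N-2},\qquad w=u^{-\gamma}.
\]
Then $d\ge n$, with equality only for $p=p_*$. We have $u^p=w^{-(d+2)/2}$ and
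\begin{equation}\label{eq:S}
-D^2u=\gamma^{-1}w^{-N/2}S,\qquad S:=D^2w-\frac N{2w}\nabla w\otimes\nabla w .
\end{equation}
So the equation becomes
\begin{equation}\label{eq:w}
w>0,\qquad S\in\Gamma_k,\qquad F(S)=N\kappa/w,
\end{equation}
with $\kappa=\gamma^k/\binom dk$. From now on, a \emph{solution} is a smooth function satisfying \eqref{eq:w} in an open set, for some constant $\kappa>0$.

\begin{lemma}\label{lem:growth}
The function $w=u^{-\gamma}$ satisfies $w(x)\le C(1+|x|)^{2(n-2k)/(d-2k)}$ in $\R^n$.
\end{lemma}

\begin{proof}
Let $\Phi=|x|^{2-n/k}\min_{\partial B_1}u$. The eigenvalues of $-D^2\Phi$ are proportional to $(1-\frac nk,1,\dots,1)$, so $\sigma_k(-D^2\Phi)=0$. If $u<\Phi$ somewhere outside $B_1$, then $u-\Phi$ has an interior minimum in $\{|x|>1\}$. There (G1) gives $-D^2\Phi\in\Gamma_k$, which is false. Hence $u\ge\Phi$ outside $B_1$.
\end{proof}

For a solution $w$, define the smooth function $h>0$ by
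\begin{equation}\label{eq:h}
\tfrac12|\nabla w|^2=hw-\kappa h^{1-k}.
\end{equation}
This is possible because the right side increases from $-\infty$ to $+\infty$ in $h$, with positive derivative. Set
\[
\lambda=\frac{\kappa}{h^kw},\qquad s=1-\lambda=\frac{|\nabla w|^2}{2hw},\qquad e=\frac{\nabla w}{|\nabla w|},\qquad A=\frac Sh=\frac{D^2w}h-Ns\,e\otimes e .
\]
Where $\nabla w=0$, we let $e$ be any unit vector. Then $A\in\Gamma_k$ and $F(A)=N\lambda$, so the notation \eqref{eq:consts}--\eqref{eq:R} applies at each point. Define
\[
\cL f=\frac1h\Bigl(w\tr(TD^2f)-\alpha\,T[\nabla w,\nabla f]+\beta\lambda\,\nabla w\cdot\nabla f\Bigr).
\]
This operator is elliptic with smooth coefficients. For $m,\ell>0$, the function $m\,w(x_0+\ell x)$ is again a solution, with a new $\kappa$. This rescaling multiplies $h$ by $m\ell^2$ and leaves $s$, $A$ and $\cL$ invariant.

Differentiating \eqref{eq:h} and \eqref{eq:w} once gives
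\begin{gather}
D^2w\,\nabla w=h\nabla w+Kw\nabla h,\label{eq:d1}\\
\tr(TD^2\partial_lw)=\frac Nw\Bigl(T[\nabla\partial_lw,\nabla w]-h(st+\lambda)\partial_lw\Bigr).\label{eq:d3}
\end{gather}

\begin{proposition}\label{prop:P}
Every solution satisfies
\begin{equation}\label{eq:Lh}
\cL h\ge\frac hK\,\cR(e)\ge0,
\end{equation}
and
\begin{equation}\label{eq:Lw}
\cL(w^N)\ge c\,w^N(\lambda+st),\qquad \cL(\log w)\le C\lambda-(N-2)st,
\end{equation}
where $c$ and $C$ depend only on $d$ and $k$.
\end{proposition}

\begin{proof}
By rescaling, assume $w=h=1$ at the given point, and put $X=T[\nabla w,\nabla h]$. Differentiate \eqref{eq:h} twice and contract with $T$. The right side of \eqref{eq:h} is concave in $h$, so
\[
K\tr(TD^2h)\ge\tr\bigl(T(D^2w)^2\bigr)+\sum_l\partial_lw\,\tr(TD^2\partial_lw)-\tr(TD^2w)-2X .
\]
From $D^2w=A+Ns\,e\otimes e$, \eqref{eq:d1} and \eqref{eq:d3}, we obtain
\begin{align*}
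\tr\bigl(T(D^2w)^2\bigr)&=\tr(TA^2)+2Ns(TA)[e,e]+N^2s^2t,\\
\sum_l\partial_lw\,\tr(TD^2\partial_lw)&=2Ns\lambda(t-1)+NKX,\\
\tr(TD^2w)&=d\lambda+Nst .
\end{align*}
Therefore
\[
K\tr(TD^2h)\ge\cR(e)+\lambda\bigl(\sigma_1(A)-d+Nst\bigr)+K\alpha X .
\]
By \eqref{eq:d1}, $2s\theta=K\nabla w\cdot\nabla h$. So \eqref{eq:linear} proves \eqref{eq:Lh}.

For a function $\phi$ of one variable, we have at every point
\[
\cL\phi(w)=w\phi'(w)\bigl[(d+2\beta s)\lambda+(N-2\alpha)st\bigr]+2w^2\phi''(w)\,st .
\]
Together with $N-2\le\alpha\le N$, this gives \eqref{eq:Lw}.
\end{proof}

\section{Liouville rigidity below the critical exponent}\label{sec:sub}

In this section, we examine points where $h$ is almost maximal on a large ball. We show that they can exist only if $d=n$, and deduce Theorem \ref{thm:sub}.

\subsection{Normalized sequences}

A \emph{normalized sequence} consists of solutions $w_j$ in balls $B_{R_j}$, with constants $\kappa_j$ and $R_j\to\infty$, such that
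\[
w_j(0)=1,\qquad h_j\le1\ \text{ in }B_{R_j},\qquad h_j(0)\to1 .
\]
By \eqref{eq:h}, $|\nabla w_j|^2\le2w_j$ and $\kappa_j\le w_j$. We always pass to a subsequence along which $w_j\to W$ locally uniformly in $\R^n$ and $\kappa_j\to\kappa_\infty$. Then $\sqrt W$ is Lipschitz, $W(0)=1$ and $W\ge\kappa_\infty$.

Put $z_j(x)=x-\nabla w_j(x)$. Let $\Sigma$ be the set of pairs $(x,z)$ with $W(x)>0$ for which, along some subsequence, there are points $x_j$ with
\[
x_j\to x,\qquad z_j(x_j)\to z,\qquad h_j(x_j)\to1 .
\]
The set $\Sigma$ is closed in $\{W>0\}\times\R^n$ and contains a pair $(0,z)$. By \eqref{eq:h},
\begin{equation}\label{eq:Sigma}
W(x)=\kappa_\infty+\tfrac12|x-z|^2\qquad\text{on }\Sigma .
\end{equation}
We call $(x,z)\in\Sigma$ an \emph{outer pair} if $W(x)>2\kappa_\infty$. This means that $s_j(x_j)$ has a limit larger than $\frac12$.

\begin{lemma}\label{lem:touch}
Let $U$ be a ball with $W>0$ on $\overline U$, and let $g(x,w,z)$ be smooth for $w>0$. Put $g_j=g(x,w_j,z_j)$. Suppose that the compact set $\Sigma_U=\Sigma\cap(\overline U\times\R^n)$ is nonempty, and that every maximum point of $g(x,W(x),z)$ on $\Sigma_U$ has $x\in U$.

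Then, along a subsequence, there are positive numbers $\eps_j\to0$ and points $x_j$ such that $h_j(x_j)\to1$, the pairs $(x_j,z_j(x_j))$ converge to one of these maximum points, and
\begin{equation}\label{eq:touch}
\nabla h_j=-\eps_j\nabla g_j,\qquad 0\le\cL_jh_j\le-\eps_j\cL_jg_j\qquad\text{at }x_j .
\end{equation}
\end{lemma}

\begin{proof}
Take a maximum point, and let $x_j'$ be points as in the definition of $\Sigma$ for it. Put $\eps_j=(1-h_j(x_j'))^{1/2}+1/j$, and let $x_j$ maximize $h_j+\eps_jg_j$ on $\overline U$. The $g_j$ are uniformly bounded on $\overline U$, so $h_j(x_j)\to1$. Since $h_j\le1$, we also have $g_j(x_j)\ge g_j(x'_j)-o(1)$. Thus a subsequence of $(x_j,z_j(x_j))$ converges to a maximum point on $\Sigma_U$. In particular $x_j\in U$ for large $j$, and \eqref{eq:touch} follows from \eqref{eq:Lh}.
\end{proof}

\begin{lemma}\label{lem:core}
The set $\Sigma$ contains an outer pair.
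\end{lemma}

\begin{proof}
Suppose not. Then $W(x)\le2\kappa_\infty\le2$ on $\Sigma$. Taking $x=0$ gives $\kappa_\infty\ge\frac12$, so $W\ge\frac12$ everywhere. Let $\psi\ge0$ be a mollifier supported in $B_1$. The function $V_0=\psi*W^{-1/\gamma}$ is bounded, together with its first and second derivatives.

Let $x\in E:=\{W\le3\}$. For large $j$, we have $w_j\le C$ on $B_1(x)$. By \eqref{eq:S} and \eqref{eq:w}, the matrices $-D^2(w_j^{-1/\gamma})$ on $B_1(x)$ then lie in $\Gamma_k\cap\{\sigma_k\ge c\}$, with $c$ independent of $x$. This set is closed and convex by (G1), so it contains $-D^2V_0(x)$. Thus $-D^2V_0$ maps $E$ into a compact subset of $\Gamma_k$. For a small $\delta>0$, the function
\[
V=V_0+\delta\sqrt{1+|x|^2}
\]
therefore satisfies $-D^2V-\delta\,\Id\in\Gamma_k$ on $E$. By (G1), $-\tr(TD^2V)\ge\delta\tr T$ on $E$.

Take $g=\Lambda w^N-V(x)$, with $\Lambda>0$. On $\Sigma$ it tends to $-\infty$ as $|x|\to\infty$, so Lemma \ref{lem:touch} applies with a large ball $U$. For large $j$, we have $x_j\in E$, $\frac13\le w_j(x_j)\le3$ and $\frac12\le h_j(x_j)\le1$. Since $\nabla V$ is bounded, the Cauchy--Schwarz inequality for $T$ gives, at $x_j$,
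\[
-\cL_jV\ge\tfrac\delta3\tr T-C(st\,\tr T)^{1/2}-C\lambda\ge-C(st+\lambda).
\]
Here $C$ does not depend on $\Lambda$. If $\Lambda$ is large, \eqref{eq:Lw} yields $\cL_jg_j>0$ at $x_j$. This contradicts \eqref{eq:touch}.
\end{proof}

Theorem \ref{thm:sub} needs only the case $M=0$ of the next lemma. The general case is used in Section \ref{sec:crit}.

\begin{lemma}\label{lem:outer}
In Lemma \ref{lem:touch}, suppose that $W>2\kappa_\infty$ on $\overline U$ and that
\[
g=G(x)-\tfrac M2|z-z_0|^2,\qquad M\ge0,\quad z_0\in\R^n .
\]
Then the matrix $A$ of $w_j$ at $x_j$ has a unit eigenvector $e'$ whose eigenvalue $a$ and associated numbers $q_l$ satisfy
\begin{equation}\label{eq:ratios}
a-1+Ns\to0,\qquad q_k/q_{k-1}\to1,\qquad q_{k+1}/q_{k-1}\to1 .
\end{equation}
\end{lemma}

\begin{proof}
We work at $x_j$ and omit the index $j$. Constants may depend on $U$, $G$, $M$ and $z_0$. The numbers $w$ and $|\nabla w|$ have positive limits, and $\lim s>\frac12$. With the bounded vector $\zeta=M(z-z_0)$, we have
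\begin{equation}\label{eq:g}
\begin{aligned}
\nabla g&=\nabla G+(D^2w-\Id)\zeta,\\
\tr(TD^2g)&=\tr(TD^2G)-M\tr\bigl(T(D^2w-\Id)^2\bigr)+\sum_l\zeta_l\tr(TD^2\partial_lw).
\end{aligned}
\end{equation}
Put $\xi=(\nabla w+\eps Kw\zeta)/|\nabla w|=e+O(\eps)$. By \eqref{eq:d1} and \eqref{eq:touch}, $D^2w\,\xi=he+O(\eps)$. Hence
\begin{equation}\label{eq:xi}
A\xi=(1-Ns)\xi+O(\eps).
\end{equation}

Choose $e'$ in an orthonormal eigenbasis of $A$ with $(e\cdot e')^2\ge1/n$. Write $t'=T[e',e']$ and $\cR'=\cR(e')$, so that $\cR'\le n\cR(e)$. By \eqref{eq:xi}, $a-1+Ns\to0$. Since $N>2$, it follows that $a<0$ for large $j$. So $\sigma_{k-1}(A)\le\sigma_{k-1}(\mu)$ by (G2), and (G3) gives $\tr T\le nt'$. Also $t'\ge\frac12$ by \eqref{eq:linear}, and then $y$ is bounded by \eqref{eq:expand}. Now \eqref{eq:expand} and \eqref{eq:squares} give $\lambda\sigma_1(A)\le C+\cR'$, and \eqref{eq:R} gives $\tr(TA^2)\le C(t'+\cR')$.

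We have $|A|\le\sigma_1(A)$, because $\sigma_2(A)>0$. Therefore \eqref{eq:g}, \eqref{eq:d3} and the Cauchy--Schwarz inequality imply
\[
|\cL g|\le C\bigl(1+\tr T+\tr(TA^2)+\lambda\sigma_1(A)\bigr)\le C(t'+\cR').
\]
By \eqref{eq:Lh} and \eqref{eq:touch}, $\cR'\le C\eps(t'+\cR')$. Thus $\cR'/t'\to0$, and \eqref{eq:squares} yields \eqref{eq:ratios}.
\end{proof}

\begin{corollary}\label{cor:dn}
If $d>n$, there is no normalized sequence.
\end{corollary}

\begin{proof}
Suppose there is one, and let $(x_0,z_0)$ be an outer pair. Apply Lemma \ref{lem:outer} with $M=0$, $G=-|x-x_0|^2$ and a small ball $U$ centered at $x_0$. Then \eqref{eq:ratios} contradicts \eqref{eq:newton}, since $c_k<1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sub}}

For a solution $w$ defined near $\overline B_{2R}$, put
\[
Q(R)=\frac{\max_{\overline B_{2R}}w}{R^2\max_{\overline B_R}h}.
\]

\begin{lemma}\label{lem:select}
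There is a ball $B_r(x_R)\subset B_{2R}$ such that, for every $\delta\in(0,1)$,
\[
h\le(1-\delta)^{-2}h(x_R)\ \text{ in }B_{\delta r}(x_R),\qquad w\le Q(R)\,r^2h(x_R)\ \text{ in }B_{2R}.
\]
\end{lemma}

\begin{proof}
Let $x_R$ maximize $(2R-|x|)^2h(x)$ on $\overline B_{2R}$, and let $r=2R-|x_R|$. The first bound holds because $2R-|x|\ge(1-\delta)r$ in $B_{\delta r}(x_R)$. The second holds because $r^2h(x_R)\ge R^2\max_{\overline B_R}h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Assume $u\not\equiv0$, and first let $k<p<p_*$. Then $d>n$, so $Q(R)\to0$ as $R\to\infty$ by Lemma \ref{lem:growth}. In Lemma \ref{lem:select}, take $\delta=Q(R)^{1/4}$, and put
\[
H=(1-\delta)^{-2}h(x_R),\qquad \ell=\bigl(w(x_R)/H\bigr)^{1/2}\le\delta^2r .
\]
As $R\to\infty$, the functions $w(x_R+\ell x)/w(x_R)$ on $B_{1/\delta}$ form a normalized sequence. This contradicts Corollary \ref{cor:dn}.

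Now let $0<p\le k$. By (G1), $-\Delta u\ge cu^{p/k}$. Let $\varphi$ be the first Dirichlet eigenfunction of $-\Delta$ in $B_R$, with $\max\varphi=\varphi(0)=1$. At a minimum point of $u/\varphi$, we have $u\le u(0)$ and $-\Delta u\le CR^{-2}u$. Hence $c\le CR^{-2}u(0)^{1-p/k}$, which fails for large $R$.
\end{proof}

\section{Unconditional classification at the critical exponent}\label{sec:crit}

In this section $p=p_*$, so $d=n$. We first describe the limit of a normalized sequence, and then show that $h$ is constant.

\subsection{The shape of the solution where \texorpdfstring{$h$}{h} is almost maximal}

\begin{lemma}\label{lem:stab}
Suppose that a sequence of vectors $\mu\in\R^{n-1}$ satisfies $q_{k-1}>0$, $q_k/q_{k-1}\to1$ and $q_{k+1}/q_{k-1}\to1$. Then $\mu\to(1,\dots,1)$.
\end{lemma}

\begin{proof}
For $\nu\in\R^m$ one has $\sum_i(\nu_i-1)^2=\sigma_1^2-2\sigma_2-2\sigma_1+m$. So $\nu\to(1,\dots,1)$ whenever $\sigma_1(\nu)\to m$ and $\sigma_2(\nu)\to\binom m2$.

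The $(n-k-2)$-th derivative of $\prod_i(X+\mu_i)$ is a multiple of $\sum_l\binom{k+1}lq_lX^{k+1-l}$. It has only real roots, by Rolle's theorem. Eventually $q_{k+1}>0$, and reversing the coefficients gives
\[
\sum_{l=0}^{k+1}\binom{k+1}l\frac{q_l}{q_{k+1}}X^l=\prod_{i=1}^{k+1}(X+\nu_i),\qquad \nu\in\R^{k+1}.
\]
By hypothesis and the first paragraph, $\nu\to(1,\dots,1)$. So $q_l/q_{k+1}\to1$ for all $l\le k+1$. Since $q_0=1$, we get $q_1,q_2\to1$. Now apply the first paragraph to $\mu$.
\end{proof}

\begin{proposition}\label{prop:enclose}
The limit $W$ of a normalized sequence satisfies $W>1$ on $\partial B_4$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Consider the situation of Lemma \ref{lem:outer}, and let $\bar x$, $\bar s$, $\bar e$ be the limits of $x_j$, $s$, $e$. By Lemma \ref{lem:stab}, the eigenvalues of $A$ other than $a$ tend to $1$. Then \eqref{eq:xi} forces $e'=\pm e+o(1)$. Hence
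\[
A\to\Id-N\bar s\,\bar e\otimes\bar e,\qquad D^2w_j(x_j)\to\Id .
\]
By (G2), $T$ tends to the matrix $T_0$ with eigenvalue $1$ on $\bar e$ and eigenvalue $1-N\bar s\frac{k-1}{n-1}$ on $\bar e^\perp$. All its eigenvalues lie in $[c_0,1]$, where $c_0=\frac{n-k}{k(n-1)}$.

Since $T_0\bar e=\bar e$ and $s+\lambda=1$, the right side of \eqref{eq:d3} tends to $0$. So all the terms containing $M$ or $\zeta$ in \eqref{eq:g} vanish in the limit. The inequality $\cL_jg_j\le0$ then gives
\begin{equation}\label{eq:limit}
\tr\bigl(T_0D^2G(\bar x)\bigr)\le C_0W(\bar x)^{-1/2}|\nabla G(\bar x)|,
\end{equation}
where $C_0$ depends only on $n$ and $k$.

\emph{Step 2.} Let $(x_0,z_0)$ be an outer pair, given by Lemma \ref{lem:core}. Put
\[
\mathcal O=\{x:|x-z_0|^2>2\kappa_\infty\},\qquad Z=\{x\in\mathcal O:(x,z_0)\in\Sigma\}.
\]
By \eqref{eq:Sigma}, $Z$ contains $x_0$ and is closed in the connected open set $\mathcal O$. Also $W>2\kappa_\infty$ on $Z$. We claim that $Z=\mathcal O$.

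If not, there is a closed ball in $\mathcal O$, with center $b$, that meets $Z$ in a single point $x_1$ of its boundary. Let $U$ be a small ball centered at $x_1$, with $\overline U\subset\mathcal O\cap\{W>2\kappa_\infty\}$ and $b\notin\overline U$. For $G=\exp(-m|x-b|^2)$ and any admissible $T_0$ from Step 1,
\[
\tr(T_0D^2G)\ge\bigl(4m^2c_0|x-b|^2-2mn\bigr)G,\qquad |\nabla G|=2m|x-b|\,G .
\]
Fix $m$ so large that \eqref{eq:limit} fails at every point of $\overline U$, for every such $T_0$.

On $Z\cap\overline U$, the function $G$ is maximal only at $x_1$. So, as $M\to\infty$, all maximum points of $G(x)-\frac M2|z-z_0|^2$ on the compact set $\Sigma_U$ tend to $(x_1,z_0)$. For large $M$, Lemma \ref{lem:outer} and Step 1 therefore apply. They give \eqref{eq:limit} at a point of $U$, a contradiction.

\emph{Step 3.} By Step 2 and \eqref{eq:Sigma}, $W=\kappa_\infty+\frac12|x-z_0|^2$ in $\mathcal O$. Recall that $W(0)=1$ and $\kappa_\infty\le1$. Hence $|z_0|^2\le2$, whether or not $0\in\mathcal O$. For $|x|=4$ we get $|x-z_0|>2$, so $x\in\mathcal O$ and $W(x)>2$.
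\end{proof}

\begin{corollary}\label{cor:connected}
There is $\eta=\eta(n,k)\in(0,\frac14)$ with the following property. Let $w$ be a solution, $H>0$ and $\ell=(w/H)^{1/2}$. Let $\Omega$ be a connected set such that, for each $x\in\Omega$, the solution is defined in $B_{\ell(x)/\eta}(x)$ and
\begin{equation}\label{eq:almost}
h(x)\ge(1-\eta)H,\qquad h\le H\ \text{ in }B_{\ell(x)/\eta}(x).
\end{equation}
Then $|x-x'|<4\max\{\ell(x),\ell(x')\}$ for all $x,x'\in\Omega$.
\end{corollary}

\begin{proof}
For small $\eta$, condition \eqref{eq:almost} implies $w>w(x)$ on $\partial B_{4\ell(x)}(x)$. Otherwise, counterexamples with $\eta\to0$, rescaled to $w(x+\ell(x)\,\cdot)/w(x)$, would form a normalized sequence violating Proposition \ref{prop:enclose}.

Let $x,x'\in\Omega$ with $w(x')\le w(x)$. By what we just proved, $|x-x'|\ne4\ell(x)$. So the continuous function $|x-x'|-4\max\{\ell(x),\ell(x')\}$ has no zero on the connected set $\Omega\times\Omega$. It is negative on the diagonal, hence everywhere.
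\end{proof}

\subsection{Proof of Theorem \ref{thm:crit}}

\begin{proposition}\label{prop:bounded}
Every solution defined near $\overline B_{2R}$ satisfies
\[
\max_{\overline B_R}h\le C(n,k)\,R^{-2}\max_{\overline B_{2R}}w .
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:select} with $\delta=\eta/2$, and put $H=(1-\delta)^{-2}h(x_R)$. Then $h(x_R)>(1-\eta)H$. Let $\Omega$ be the component of $B_{\delta r/2}(x_R)\cap\{h>(1-\eta)H\}$ that contains $x_R$.

Suppose that $Q(R)^{1/2}\le\eta\delta/16$. Then $\ell\le\eta\delta r/16$ in $B_{2R}$, so \eqref{eq:almost} holds on $\Omega$. Corollary \ref{cor:connected} gives $\Omega\subset B_{\delta r/4}(x_R)$. Therefore $h=(1-\eta)H$ on $\partial\Omega$, while $h$ is larger inside. This contradicts the maximum principle, since $\cL h\ge0$. So $Q(R)$ is bounded below in terms of $n$ and $k$.
\end{proof}

\begin{remark}\label{rem:harnack}
Since $h^k\ge\kappa/w$, Proposition \ref{prop:bounded} shows that every positive admissible solution of $\sigma_k(-D^2u)=u^{p_*}$ near $\overline B_{2R}$ satisfies
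\[
\Bigl(\max_{\overline B_R}u\Bigr)\Bigl(\min_{\overline B_{2R}}u\Bigr)^k\le C(n,k)R^{2k-n}.
\]
This is the analogue of the Schoen-type inequality of \cite{Zhang}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Let $u\not\equiv0$. By Lemma \ref{lem:growth} and Proposition \ref{prop:bounded}, $H:=\sup_{\R^n}h$ is finite. In particular $w\ge\kappa H^{-k}$. Let $\Omega$ be a component of $\{h>(1-\eta)H\}$. By Corollary \ref{cor:connected} with $x'$ fixed, $w(x)\to\infty$ as $|x|\to\infty$ in $\overline\Omega$.

\emph{Step 1: $h$ is constant.} For $\eps>0$, the function $h-\eps\log w$ attains its maximum over $\overline\Omega$ at some point $x_\eps$. As $\eps\to0$, we have $h(x_\eps)\to\sup_\Omega h$. So $x_\eps\in\Omega$ for small $\eps$. At $x_\eps$, \eqref{eq:Lh} gives $\cL(\log w)\ge0$, and then \eqref{eq:Lw} gives
\[
(N-2)st\le C\lambda .
\]
If $s\ne0$ there, then $\nabla h=\eps\nabla w/w$ and \eqref{eq:d1} show that $\theta=\eps K/h$. So $t\ge\frac12$ for small $\eps$, by \eqref{eq:linear}. In either case $1-\lambda=s\le C\lambda$. Hence $w=\kappa/(h^k\lambda)\le C$ at $x_\eps$, and the points $x_\eps$ stay bounded.

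At a limit point, $h$ equals $\sup_\Omega h$, so this point lies in $\Omega$. By the strong maximum principle, $h$ is constant in $\Omega$. Then $\partial\Omega$ is empty, and $h\equiv H$ in $\R^n$.

\emph{Step 2: $u$ is a bubble.} Now \eqref{eq:Lh} gives $\cR(e)\equiv0$. Where $\nabla w\ne0$, \eqref{eq:d1} shows that $e$ is an eigenvector of $A$ with $\theta=0$. By \eqref{eq:squares}, $y=1$ and $q_{k+1}=q_{k-1}$. Lemma \ref{lem:stab}, applied to a constant sequence, gives $A=\Id-Ns\,e\otimes e$. That is, $D^2w=H\,\Id$.

The set $\{\nabla w\neq0\}$ is dense, because $S\ne0$. So $w=a_0+b_0|x-x_0|^2$ with $a_0,b_0>0$.

\emph{Step 3: the constants and the converse.} For any such $w$, we have $S=2b_0(\Id-N\varsigma\,e\otimes e)$ with $\varsigma=1-a_0/w\in[0,1)$. Therefore
\[
\sigma_l(S)=\binom nl(2b_0)^l\Bigl(1-\frac{l\varsigma}k\Bigr)>0\qquad(1\le l\le k).
\]
Thus $S\in\Gamma_k$ and $\sigma_k(S)=\binom nk(2b_0)^ka_0/w$. By \eqref{eq:S}, the function $u=w^{-1/\gamma}$ solves \eqref{eq:main} if and only if $\sigma_k(S)=\gamma^k/w$. Since $\gamma=\frac{2k}{n-2k}$, this is the relation in \eqref{eq:bubble}.
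\end{proof}

\end{document}
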